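\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Mixture BGK model far from a global Maxwellian]{BGK model for two-component gases far from a global Maxwellian: large data and the optimal relaxation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

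\begin{abstract}
We construct unique global solutions of the two-component BGK model of Klingenberg, Pirner and Puppo for a class of large, rough initial data with polynomial tails. The only smallness required is that the moments of the freely transported data be nearly homogeneous on average. The threshold and the decay estimates are uniform in the interchange rates and in the mass ratio. Without any smallness, the same conclusions hold under a Serrin-type bound on the density, which is also necessary for them. Finally, we identify the optimal exponential rate of relaxation. We compute it up to absolute constants for all values of the parameters, and exactly when the gas is not too dense or the interchange is slow.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the BGK model of Klingenberg, Pirner and Puppo \cite{KPP} for a mixture of two gases:
\begin{equation}\label{BGK}
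\begin{aligned}
\partial_tF_1+v\cdot\nabla_xF_1&=n_1(\mathcal M_{11}-F_1)+n_2(\mathcal M_{12}-F_1),\\
\partial_tF_2+v\cdot\nabla_xF_2&=n_2(\mathcal M_{22}-F_2)+n_1(\mathcal M_{21}-F_2).
\end{aligned}
\end{equation}
Here $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The molecular masses are $m_1\ge m_2$, and
\[
(n_k,\,n_kU_k,\,3n_kT_k)=\int_{\R^3}(1,\,v,\,m_k|v-U_k|^2)F_k\,dv,\qquad
\mathcal M_{kl}=n_k\Big(\frac{m_k}{2\pi T_{kl}}\Big)^{\frac32}e^{-\frac{m_k|v-U_{kl}|^2}{2T_{kl}}},
\]
with $U_{kk}=U_k$, $T_{kk}=T_k$ and
\begin{align*}
U_{12}&=U_1+(1-\delta)(U_2-U_1),& T_{12}&=\omega T_1+(1-\omega)T_2+\gamma|U_2-U_1|^2,\\
U_{21}&=U_2-\tfrac{m_1}{m_2}(1-\delta)(U_2-U_1),& T_{21}&=(1-\omega)T_1+\omega T_2+(\gamma_*-\gamma)|U_2-U_1|^2.
\end{align*}
We allow the whole closed range of parameters
\[
\frac{m_1-m_2}{m_1+m_2}\le\delta\le1,\qquad0\le\omega\le1,\qquad
0\le\gamma\le\gamma_*:=\frac{m_1}3(1-\delta)\Big(1+\delta-\frac{m_1}{m_2}(1-\delta)\Big).
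\]
The particle numbers $n_{k0}=\iint F_k\,dvdx$, the total momentum and the total energy are conserved. We put $n_0=n_{10}+n_{20}$ and $\varrho=m_1n_{10}+m_2n_{20}$. By a Galilean transformation and the symmetry $F\mapsto s^2F(t/s,x,sv)$, we may assume that the equilibrium has velocity $0$ and temperature $1$.

Bae, Klingenberg, Pirner and Yun \cite{BKPY} solved \eqref{BGK} globally for $\delta,\omega<1$. Their data are close to equilibrium in a Sobolev norm of order $N\ge3$ with Gaussian weight, and each species carries the momentum and energy of its equilibrium. Their proof takes the perturbation of size $O(\min\{1-\delta,1-\omega\})$. For norms without velocity derivatives, it gives an unspecified multiple of this minimum as decay rate. Our aims are to treat data far from equilibrium, to make the theory uniform in the parameters, and to find the true rate.

To this end we write $F_k(t,x,v)=n_{k0}m_k^{3/2}f_k(n_0t,x,\sqrt{m_k}\,v)$ and set
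\[
c_k=\frac{n_{k0}}{n_0},\quad\kappa_k=\frac1{n_0\sqrt{m_k}},\quad r=\sqrt{\frac{m_2}{m_1}},\quad
\lambda_U=\frac{(1-\delta)\varrho}{m_2n_0},\quad\lambda_T=1-\omega .
\]
Thus $c_k$ are the concentrations and $\kappa_1\le\kappa_2$ are the Knudsen numbers. Let $\rho_k=n_k/n_{k0}$, $u_k=\sqrt{m_k}U_k$ and $u_{kl}=\sqrt{m_k}U_{kl}$. Then \eqref{BGK} becomes
\begin{equation}\label{eq}
\partial_tf_k+\kappa_kv\cdot\nabla_xf_k=Q_k(f):=\sum_{l=1,2}c_l\rho_l(M_{kl}-f_k),\qquad
M_{kl}=\frac{\rho_k\,e^{-|v-u_{kl}|^2/2T_{kl}}}{(2\pi T_{kl})^{3/2}},
\end{equation}
and the conservation laws read
\begin{equation}\label{cons}
\iint f_k=1,\qquad\iint v\,(c_1f_1+rc_2f_2)=0,\qquad\iint|v|^2(c_1f_1+c_2f_2)=3 .
\end{equation}
Both components of the equilibrium equal $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and we denote the pair by $\mu$ as well. The following notation is used throughout.
\begin{itemize}
\item $\bar g=\int_{\T^3}g\,dx$ and $\tilde g=g-\bar g$.
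\item $\cT g=(\kappa_kv\cdot\nabla_xg_k)_k$, and $V(t)g=(g_k(x-\kappa_ktv,v))_k$ is the free transport.
\item $Hg=\big(\int(1,v,|v|^2)g_k\,dv\big)_{k=1,2}\in\R^{10}$ is the vector of moments.
\item We fix $q>7/2$ and put $\jv=(1+|v|^2)^{1/2}$,
\[
Y=L^2(\jv^{2q}dv),\qquad X=L^2(\jv^{2q}dv;L^\infty_x),\qquad X^N=L^2(\jv^{2q}dv;H^N_x).
\]
Then $X^2\subset X\subset X^0$ and $|Hg|\le C\|g\|_Y$. If $\jv^{q'}g$ is bounded for some $q'>5$, then $g\in X$ for a suitable $q$. The letter $Z$ stands for $X$ or for $X^N$ with $N\in\{0,1,2,\dots\}$.
\item $\|g\|_{N,N'}^2=\sum\|\partial_x^\alpha\partial_v^\beta g\|_{L^2_{x,v}}^2$, summed over $|\alpha|+|\beta|\le N$, $|\beta|\le N'$.
\item A \emph{solution} is a pair $f\ge0$ with $f(t)=V(t)f_0+\int_0^tV(t-s)Q(f(s))\,ds$, for which $\|f\|_X$, $1/\rho_k$ and $1/T_k$ are bounded on compact time intervals.
\item The inhomogeneity of the data is measured by the seminorm
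\[
\cI(g)=\int_0^\infty e^{-t}\|HV(t)\tilde g\|_{L^1_x}\,dt .
\]
\end{itemize}
Our standing assumptions involve an arbitrarily large number $A\ge2$. The datum $f_0\ge0$ satisfies \eqref{cons}, and
\begin{gather}
c_1,\ c_2,\ \kappa_1\ge1/A,\qquad\|f_0\|_X\le A,\label{A1}\\
\int_{\R^3}f_{k0}(x-\kappa_ktv,v)\,dv\ge1/A\qquad(0\le t\le1/A,\ x\in\T^3,\ k=1,2).\label{A2}
\end{gather}
Under these assumptions \eqref{eq} has a unique maximal solution $f$, defined on an interval $[0,t_*)$; see Lemma \ref{local}.

\begin{theorem}\label{main}
There are $\epsilon,\eta,C>0$, depending only on $A$ and $q$, such that \eqref{A1}, \eqref{A2} and $\cI(f_0)\le\epsilon$ imply $t_*=\infty$ and the following, where $\lambda_0=\min\{\lambda_U,\lambda_T,\eta\}$.
\begin{itemize}
\item The identities \eqref{cons} hold for all $t$, and $\rho_k^{\pm1},\,T_k^{\pm1},\,|u_k|\le C$.
\item The gas becomes homogeneous at a rate independent of the interchange rates, and
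\begin{equation}\label{decay}
\|\tilde f(t)\|_X\le Ce^{-\eta t}\|\tilde f_0\|_X,\qquad\|f(t)-\mu\|_X\le Ce^{-\lambda_0t}\|f_0-\mu\|_X .
\end{equation}
\item Two such solutions $f,f^*$ satisfy
\begin{equation}\label{stab}
\|f(t)-f^*(t)\|_Z\le C\|f_0-f_0^*\|_Z\qquad(t\ge0,\ Z=X\text{ or }X^0).
\end{equation}
\item Let $N\ge2$ and $0\le N'\le N$. Let $W=\jv^q$, or let $W=\mu^{-1/2}$ and $\|f_0-\mu\|_X\le\epsilon$. Then
\begin{equation}\label{sob}
\|W(f(t)-\mu)\|_{N,N'}\le C'e^{-\lambda_0t}\|W(f_0-\mu)\|_{N,N'},
\end{equation}
where $C'$ depends only on $A,q,N$, on a bound for the norm on the right and, if $N'>0$, on $\kappa_2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{examples}
The numbers $\epsilon,\eta,C$ do not depend on $\delta,\omega,\gamma$ or $m_1/m_2$. Lemma \ref{mixing} gives
\begin{equation}\label{Ibound}
\cI(g)\le C\sum_{k=1,2}\min\Big\{\|\jv^2\tilde g_k\|_{L^1_{x,v}},\ \kappa_k^{-1/2}\|\tilde g_k\|_{X^{-1/2}}\Big\}.
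\end{equation}
So, for given $A$, it suffices that each species be close in $L^1$ to its own spatial average, or oscillate rapidly in $x$, or have a large Knudsen number. The averages may be far from Maxwellian, and their velocities and temperatures may be far apart. The data of \cite{BKPY} and data of small relative entropy are special cases. If $n_0\sqrt{m_1}$ is small in terms of $A$ and $q$, then \emph{all} data satisfying \eqref{A1} and \eqref{A2} are allowed. If $m_2/m_1$ is small, no smallness is required of the light species.
\end{remark}

The next theorem characterizes the data for which these conclusions hold.

\begin{theorem}\label{serrin}
Assume \eqref{A1} and \eqref{A2}, and let $p_0,p\in[1,\infty]$ satisfy $\frac1{p_0}+\frac9{2p}<1$. If
\begin{equation}\label{LpLq}
\|\rho_1+\rho_2\|_{L^{p_0}(J;L^p(\T^3))}\le B\quad\text{for every interval $J\subset[0,t_*)$ of length at most $1$},
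\end{equation}
then all conclusions of Theorem \ref{main} hold. The number $\eta$ is the same, and $C,C'$ depend also on $B,p_0,p$.
\end{theorem}

Conversely, the first conclusion of Theorem \ref{main} implies \eqref{LpLq}. Our last theorem gives the optimal rate. A rate $\Lambda$ for \eqref{eq} corresponds to the rate $n_0\Lambda$ for \eqref{BGK}.

\begin{theorem}\label{rate}
Fix any parameters with $\delta,\omega<1$. There is $\Lambda>0$, depending only on $m_k,n_{k0},\delta,\omega$, with the following properties.
\begin{itemize}
\item For every $\lambda<\Lambda$, the solutions of Theorems \ref{main} and \ref{serrin} satisfy \eqref{decay} and \eqref{sob} with $\lambda$ in place of $\lambda_0$. The constants then depend also on $\lambda$ and on the parameters.
\item There is $g_0\in C_c^\infty(\T^3\times\R^3;\R^2)$ with $\bar g_0=0$ such that, for all small $\varepsilon>0$, the solution with datum $\mu+\varepsilon g_0$ satisfies $\liminf_{t\to\infty}e^{\Lambda t}\|f(t)-\mu\|_{X^0}>0$.
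\item With an absolute constant $c_*>0$, we have $c_*\Lambda_0\le\Lambda\le16\pi^2\Lambda_0$, where
\begin{equation}\label{formula}
n_0\Lambda_0=\min\Big\{\frac{(1-\delta)\varrho}{m_2},\ \ (1-\omega)n_0,\ \ \frac1\varrho,\ \ (1-\delta)n_0+\frac1{m_1n_0}\Big\}.
\end{equation}
\item If $n_0\sqrt{m_1}\le2$, or if $\min\{\lambda_U,\lambda_T\}\le c_*\kappa_1^2$, then
\[
n_0\Lambda=\min\Big\{(1-\delta)\Big(\frac{m_1}{m_2}n_{10}+n_{20}\Big),\ (1-\omega)(n_{10}+n_{20})\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Since $\bar g_0=0$, the rate $\Lambda$ is optimal even among the data of \cite{BKPY}. Formula \eqref{formula} shows that faster interchange improves the order of the rate only until the viscous rate $1/\varrho$ is reached.

We do not prove that \eqref{LpLq} holds for all data. For $m_1=m_2$ and $F_1=F_2$, that question contains the large-data regularity problem for the three-dimensional BGK equation with collision frequency equal to the density. We leave it undecided.
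\end{remark}

The main obstacle to uniformity is that, for $\delta$ or $\omega$ close to $1$, the solution stays far from $\mu$ for an arbitrarily long time. We therefore linearize around the moving average $\bar f(t)$. Up to an error, the resulting operator is symmetric and dissipative in a norm in which each species is weighted by its own temperature. The time integral of the error is bounded independently of the parameters, because a slow interchange lasts long but is proportionally weak. This gives the first estimate in \eqref{decay}. The slow relaxation is then governed by ordinary differential equations.

For Theorem \ref{serrin} we first bound the pressures $\rho_kT_k$ from below. The line $\frac1{p_0}+\frac9{2p}=1$ is critical for the scaling $F\mapsto s^{5/2}F(st,s^{3/2}x,s^{1/2}v)$, which preserves the pressure. Below this line we can bound $\rho_kT_k^{-3/2}$. A difficulty special to the mixture remains: for $\omega$ near $0$ or $1$, the function $M_{12}$ can be a fast, cold beam. We control such beams by propagating high moments in an integral norm.

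\subsection{Literature review}
For one species with constant collision frequency, global weak solutions are due to Perthame \cite{P}, and weighted $L^\infty$ bounds and uniqueness to Perthame and Pulvirenti \cite{PP}. For that equation, Lee \cite{Lee} recently showed that a uniform pointwise bound on the density implies exponential relaxation, if the data decay like $\jv^{-q'}$ with $q'>10$. For frequencies depending on the solution, Yun \cite{Yun} treated small smooth perturbations. Bae, Ko, Lee and Yun \cite{BKLY} allowed large amplitudes, assuming $q'>10$, small relative entropy, and a lower bound like \eqref{A2} for all $t$. When the frequency is the density, the case $m_1=m_2$, $F_1=F_2$ of Theorem \ref{main} gives global existence and relaxation for $q'>5$ and for data of large relative entropy. Solutions near vacuum are studied in \cite{PY}, and renormalized solutions in a slab in \cite{CS}. The linearized spectrum, including the absence of discrete eigenvalues beyond a critical wave number, is described in \cite{KK}.

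For the mixture, the $H$-theorem is proved in \cite{KPP}. Mild solutions for bounded collision frequencies are constructed in \cite{KP}, hypocoercivity of the linearized model is proved in \cite{LP}, and homogeneous moment equations are analyzed in \cite{HGHHW}. The closest result to ours is \cite{BKPY}. Our identity \eqref{diss} extends the computation of the dissipation made there to pairs of Maxwellians that are not in mutual equilibrium.

For the multi-species Boltzmann equation, we refer to \cite{DJMZ,BD} for the perturbative theory and to \cite{KLS} for large amplitudes with small relative entropy.

Several of our tools are known. Perturbing around homogeneous solutions goes back to Arkeryd, Esposito and Pulvirenti \cite{AEP}. Lemma \ref{mixing} is a form of velocity averaging \cite{GLPS}. Lemma \ref{obs} is an observability estimate of the kind used in \cite{Tran,Lee}. Lemma \ref{enlarge} combines the enlargement method of \cite{GMM} with Guo's $L^2$--$L^\infty$ argument \cite{Guo}, and \eqref{disp} is a dispersion estimate in the spirit of \cite{CP}.

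The remaining sections are arranged as follows. Sections 2 and 3 treat the linearization and its dissipation. Section 4 contains local existence and the entropy bound, and Section 5 the nonlinear decay estimates. Theorems \ref{main} and \ref{serrin} are proved in Section 6, and Theorem \ref{rate} in Section 7. In Sections 2--6, constants $C,c>0$ depend only on $A$, $q$ and the quantities named in the statement at hand.

\section{Linearization of the mixture BGK model}
\subsection{The relaxation operator}
Put $a=1-\omega\in[0,1]$, $b=(1-\delta)/r^2\in[0,2]$, $w=u_2-ru_1$ and $\theta=T_1-T_2$. Then $\lambda_U=b(c_1+c_2r^2)$, $\lambda_T=a$ and
\begin{equation}\label{mix}
u_{12}=u_1+brw,\quad u_{21}=u_2-bw,\quad T_{12}=T_1-a\theta+\gamma_1|w|^2,\quad T_{21}=T_2+a\theta+\gamma_2|w|^2 .
\end{equation}
Here $\gamma_1=\gamma/m_2$ and $\gamma_2=(\gamma_*-\gamma)/m_2$ satisfy $3(\gamma_1+\gamma_2)=b(2-b-br^2)$, so $0\le\gamma_k\le b$. Thus all parameters in $Q$ are bounded. Moreover $T_{kl}\ge\min\{T_1,T_2\}$, and $T_{12}T_{21}\ge T_1T_2$ by the inequality of arithmetic and geometric means.

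Let $\mathcal O\subset\R^{10}$ be the open convex set of moments $h=(\rho_k,j_k,E_k)_k$ with $\rho_k>0$ and $E_k>|j_k|^2/\rho_k$. The letter $\cK$ always denotes a compact convex subset of $\mathcal O$ containing $H\mu$. We write
\[
Q(f)=G(Hf)-\nu(Hf)f,\qquad G_k=\sum_lc_l\rho_lM_{kl},\qquad\nu=c_1\rho_1+c_2\rho_2 .
\]
For $h\in\cK$, with constants depending on $\cK$ and on the order of the derivative,
\begin{equation}\label{G}
|\partial_h^\alpha\partial_v^\beta G(h)|\le Ce^{-c|v|^2},\qquad G_k(h)\ge ce^{-C|v|^2},\qquad c\le\nu(h)\le C .
\end{equation}
A function $\phi(v)$ has mass at most $CR^{3/2}\|\phi\|_Y$ in any ball of radius $R$. Hence its temperature $T_\phi$ satisfies
\begin{equation}\label{nondeg}
\phi\ge0,\quad\|\phi\|_Y\le B,\quad\textstyle\int\phi\,dv\ge1/B\quad\Longrightarrow\quad T_\phi\ge c(B)>0 .
\end{equation}
From \eqref{mix} one checks that $Q$ annihilates the six moments in \eqref{cons}, and that for $h\in\cK$
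\begin{equation}\label{exch}
\begin{aligned}
\textstyle\int v\,(Q_2-rQ_1)\,dv&=-\lambda_U(\rho_1j_2-r\rho_2j_1),\\
\textstyle\int|v|^2(Q_1-Q_2)\,dv&=-\lambda_T(\rho_2E_1-\rho_1E_2)+O(|j_1|^2+|j_2|^2).
\end{aligned}
\end{equation}

Let $\phi\in Y$ be independent of $x$, and let $H\phi$ and $H(\phi+g)$ take values in $\cK$. Since $\nu$ is linear, $Q(\phi+g)-Q(\phi)-Q'(\phi)g$ is the Taylor remainder of $G$ minus $\nu(Hg)g$. We use \eqref{G} and Moser's inequalities \cite[Ch.~13, \S3]{Taylor}. These state that $\|gg_*\|_{H^N}\le C(\|g\|_\infty\|g_*\|_{H^N}+\|g\|_{H^N}\|g_*\|_\infty)$, and that $\|\Phi(g)\|_{H^N}\le C(\|g\|_\infty)\|\Phi\|_{C^{N+1}}\|g\|_{H^N}$ if $\Phi(0)=0$. We obtain
\begin{equation}\label{quad}
\|Q(\phi+g)-Q(\phi)-Q'(\phi)g\|_Z\le C\|g\|_X\|g\|_Z .
\end{equation}

\subsection{Linearization around two different Maxwellians}
Let $h\in\cK$ have $\rho_1=\rho_2=1$, and let $M^h=(M_1,M_2)$ be the pair of Maxwellians with moments $h$. Let $\mathcal H_h$ be the Hilbert space with norm
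\[
\|g\|_h^2=\sum_kc_kT_k\int|g_k|^2M_k^{-1}dv,
\]
and let $P$ project each $g_k$ orthogonally onto the span of $(1,v,|v|^2)M_k$. The first variations of $\rho_k$, $u_k$ and $\log T_k$ in the direction $g$ are
\[
\rho_k'=\int g_k\,dv,\qquad u_k'=\int(v-u_k)g_k\,dv,\qquad\vartheta_k'=\int\Big(\frac{|v-u_k|^2}{3T_k}-1\Big)g_k\,dv .
\]
With $w'=u_2'-ru_1'$ and $\vartheta'=\vartheta_1'-\vartheta_2'$, define
\begin{align*}
(L_hg)_1&=(Pg-g)_1+c_2\Big[br\,w'\cdot\frac{v-u_1}{T_1}-\frac{a\vartheta'}2\Big(\frac{|v-u_1|^2}{T_1}-3\Big)\Big]M_1,\\
(L_hg)_2&=(Pg-g)_2-c_1\Big[b\,w'\cdot\frac{v-u_2}{T_2}-\frac{aT_1\vartheta'}{2T_2}\Big(\frac{|v-u_2|^2}{T_2}-3\Big)\Big]M_2 .
\end{align*}

\begin{lemma}\label{lin}
The operator $L_h$ is bounded and self-adjoint on $\mathcal H_h$, and
\begin{equation}\label{diss}
D(g):=-\langle L_hg,g\rangle_h=\|(I-P)g\|_h^2+c_1c_2\Big(b|w'|^2+\frac32aT_1|\vartheta'|^2\Big).
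\end{equation}
If $\phi\in Y$ and $H\phi=h$, then, with $\iota(h)=b|w|+a|\theta|$,
\begin{equation}\label{err}
\|Q'(\phi)-L_h\|_{Z\to Z}\le C\big(\iota(h)+\|\phi-M^h\|_Y\big).
\end{equation}
\end{lemma}
\begin{proof}
Pairing the two bracketed terms with a real function $g^*$ gives
\[
c_1c_2\big(brw'\cdot u_1^{*\prime}-\tfrac32aT_1\vartheta'\vartheta_1^{*\prime}\big)-c_1c_2\big(bw'\cdot u_2^{*\prime}-\tfrac32aT_1\vartheta'\vartheta_2^{*\prime}\big)
=-c_1c_2\big(bw'\cdot w^{*\prime}+\tfrac32aT_1\vartheta'\vartheta^{*\prime}\big).
\]
This proves the symmetry and \eqref{diss}. Next,
\[
(Q'(\phi)g)_k=-g_k+\sum_lc_l\rho_l'(M_{kl}-\phi_k)+\sum_lc_l\Big[\rho_k'+u_{kl}'\cdot\frac{v-u_{kl}}{T_{kl}}+\frac{T_{kl}'}{2T_{kl}}\Big(\frac{|v-u_{kl}|^2}{T_{kl}}-3\Big)\Big]M_{kl}.
\]
By \eqref{mix}, $(u_{kl},T_{kl})=(u_k,T_k)+O(\iota)$. So the first sum is bounded in $Y$ by $C(\iota+\|\phi-M^h\|_Y)|Hg|$. In the second sum, $u_{12}'=u_1'+brw'$ and $u_{21}'=u_2'-bw'$. Since $T_1'-T_2'=T_1\vartheta'+\theta\vartheta_2'$ and $\gamma_k\le b$,
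\[
T_{12}'=T_1\vartheta_1'-aT_1\vartheta'+O(\iota|Hg|),\qquad T_{21}'=T_2\vartheta_2'+aT_1\vartheta'+O(\iota|Hg|).
\]
Dropping these errors and replacing $(u_{kl},T_{kl})$ by $(u_k,T_k)$ turns the second sum into $(L_hg+g)_k$. Hence $(Q'(\phi)-L_h)g=\sum_i\psi_i(v)(Hg)_i$, with $\|\psi_i\|_Y$ bounded by the right side of \eqref{err}.
\end{proof}

We put $K_h=L_h+I=PK_hP$, and drop the index when $h=H\mu$. Then $L=Q'(\mu)$. This operator multiplies $w'$ by $-\lambda_U$, multiplies $\vartheta'$ by $-\lambda_T$, and annihilates the six conserved moments. Its eigenvalues on the range of $P$ are therefore $0,-\lambda_U,-\lambda_T$, and $L=-I$ on the kernel of $P$. In particular $\|L\|\le2$ and $\|K\|\le1$.

\section{Dissipative property of the linearized equation}
\subsection{Estimates of the free transport}
Let $\phi\ge0$ be a function on $\T^3$, let $\sigma>0$, and let $\mathsf B\subset\R^3$ be a ball of radius $R$. Counting unit cubes, we find for the average over $\mathsf B$ that
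\begin{equation}\label{ball}
\avg_{v\in\mathsf B}\phi(x-\sigma v)\le C\big(1+(\sigma R)^{-3}\big)\|\phi\|_1,\qquad
\avg_{v\in\mathsf B}\phi(x-\sigma v)\ge c\|\phi\|_1\ \text{ if }\sigma R\ge1 .
\end{equation}
The function $\jv^{4-2q}$ is integrable. So the Cauchy--Schwarz inequality and \eqref{ball}, applied to $\phi^2$ on unit balls, give
\begin{equation}\label{aver}
\int\jv^2|\Psi(v)|\,\phi(x-\sigma v)\,dv\le C\|\Psi\|_Y\min\big\{\|\phi\|_\infty,\ (1+\sigma^{-3/2})\|\phi\|_2\big\}.
\end{equation}

\begin{lemma}\label{mixing}
Inequality \eqref{Ibound} holds. Moreover, for $R\ge1$,
\begin{equation}\label{mixR}
\|\jv^2g\|_{L^1_{x,v}}\le R^2\|g\|_{L^1_{x,v}}+CR^{\frac72-q}\|g\|_X,\qquad
\frac1R\int_0^R\cI(V(t)g)\,dt\le\frac{C\|g\|_X}{\sqrt{\kappa_1R}} .
\end{equation}
\end{lemma}
\begin{proof}
The first bound in \eqref{mixR} follows by splitting at $\jv=R$. Let $\ell\in2\pi\mathbb Z^3\setminus\{0\}$ and $\psi=(1,v,|v|^2)$. Plancherel's theorem in $t$, followed by the Cauchy--Schwarz inequality on the planes orthogonal to $\ell$, gives
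\[
\int_\R\Big|\int e^{-i\kappa_kt\ell\cdot v}\psi(v)\hat g_k(\ell,v)\,dv\Big|^2dt\le\frac C{\kappa_k|\ell|}\|\hat g_k(\ell)\|_Y^2 .
\]
Summing over $\ell$, we see that the $k$-th part of $HV(t)\tilde g$ has $L^2_{t,x}$ norm at most $C\kappa_k^{-1/2}\|\tilde g_k\|_{X^{-1/2}}$. Its $L^1_x$ norm is also at most $C\|\jv^2\tilde g_k\|_{L^1}$ for each $t$. The Cauchy--Schwarz inequality in $t$ now gives \eqref{Ibound} and the second bound in \eqref{mixR}.
\end{proof}

In the next lemma $M$ is a single Maxwellian of temperature $T$, the norm is that of $L^2(M^{-1}dv)$, and $P$ is the projection onto the span of $(1,v,|v|^2)M$.

\begin{lemma}\label{obs}
There is a fixed nonincreasing function $\chi$ with $\int_0^\infty\chi\le3$ such that $\|Pe^{-i\zeta\cdot v}P\|\le\chi(\sqrt T|\zeta|)$ for $\zeta\in\R^3$. If $\zeta\ne0$ and $\partial_tg+i\zeta\cdot v\,g=\Sigma$ for $t>0$, then, with an absolute constant $C$,
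\begin{equation}\label{obsineq}
\int_0^\infty\|g\|^2dt\le C\int_0^\infty\Big(\|(I-P)g\|^2+\frac{\|\Sigma\|^2}{T|\zeta|^2}\Big)dt .
\end{equation}
\end{lemma}
\begin{proof}
After an affine change of $v$ and removal of a phase, we may take $M=\mu$ and $\zeta=(s,0,0)$ with $s>0$. The operator $Pe^{-isv_1}P$ multiplies $v_2\mu$ and $v_3\mu$ by $e^{-s^2/2}$. On the orthonormal functions $\mu$, $v_1\mu$, $(|v|^2-3)\mu/\sqrt6$, its matrix is
\[
e^{-s^2/2}\begin{pmatrix}1&-is&-s^2/\sqrt6\\-is&1-s^2&-is(2-s^2)/\sqrt6\\-s^2/\sqrt6&-is(2-s^2)/\sqrt6&1-\frac23s^2+\frac16s^4\end{pmatrix}.
\]
The squared Hilbert--Schmidt norm of this matrix is
\[
e^{-s^2}\big(3+\tfrac79s^4+\tfrac19s^6+\tfrac1{36}s^8\big)\le\chi_1(s)^2,\qquad\chi_1(s):=e^{-s^2/2}\big(2+\tfrac13s^2+\tfrac16s^4\big).
\]
The function $\chi_1$ is decreasing, and $\chi_1\ge2-s^2$. Hence $\chi=\min\{1,\chi_1\}$ satisfies $\int_0^\infty\chi\le\frac{17}6\sqrt{\pi/2}-\frac23<3$.

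The map $g_0\mapsto Pe^{-itsv_1}g_0$ into $L^2_t$, composed with its adjoint, is convolution with $Pe^{-itsv_1}P$. Therefore $\int_\R\|Pe^{-itsv_1}g_0\|^2dt\le6s^{-1}\|g_0\|^2$. With $\tau=12/s$ it follows that
\[
\tau\|g_0\|^2\le2\int_0^\tau\|(I-P)e^{-itsv_1}g_0\|^2dt .
\]
By Duhamel's formula, $\int_0^\tau\|g-e^{-itsv_1}g(0)\|^2dt\le\tau^2\int_0^\tau\|\Sigma\|^2dt$. Consequently
\[
\int_0^\tau\|g\|^2dt\le8\int_0^\tau\|(I-P)g\|^2dt+10\tau^2\int_0^\tau\|\Sigma\|^2dt .
\]
Summing over consecutive intervals of length $\tau$ gives \eqref{obsineq}.
\end{proof}

\subsection{Decay of the linearized flow}
Let $h\in\cK$ have unit densities, and let $S_h(t)$ be the solution operator of $(\partial_t+\cT)g=L_hg$. It is defined on each $Z$ by Duhamel's series, and it commutes with $g\mapsto\bar g$.

\begin{lemma}\label{enlarge}
Let $0<\lambda<1$. Suppose that $\|S_h(t)g_0\|\le C_0e^{-\lambda t}\|g_0\|$ in $L^2(\T^3;\mathcal H_h)$ whenever $\bar g_0=0$. Then the same estimate holds in every $Z$, with a constant depending only on $C_0,\lambda,\cK,A,q$.
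\end{lemma}
\begin{proof}
We have $|K_hg|\le Ce^{-c|v|^2}|Hg|$, and $K_h$ maps $X^0$ boundedly into $L^2(\T^3;\mathcal H_h)\subset X^0$. The function $g(t)=S_h(t)g_0$ satisfies
\begin{equation}\label{duh2}
g(t)-e^{-t}V(t)g_0=\int_0^tS_h(t-s)K_he^{-s}V(s)g_0\,ds=\int_0^te^{-\tau}V(\tau)K_hg(t-\tau)\,d\tau .
\end{equation}
The first expression gives the claim in $X^0$, and hence in $X^N$ by translation invariance. The second one and \eqref{aver} give
\[
\|Hg(t)\|_\infty\le Ce^{-t}\|g_0\|_X+C\int_0^te^{-\tau}\min\big\{\|Hg(t-\tau)\|_\infty,\ (1+\tau^{-\frac32})\|g(t-\tau)\|_{X^0}\big\}d\tau .
\]
Use the first entry of the minimum for $\tau\le\tau_0$ and the second for $\tau>\tau_0$. The finite number $y=\sup_{t\le t_1}e^{\lambda t}\|Hg(t)\|_\infty$ then satisfies $y\le C\tau_0y+C_{\tau_0}\|g_0\|_X$. For small $\tau_0$ this bounds $y$ independently of $t_1$. Inserting the bound in \eqref{duh2} gives the claim in $X$.
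\end{proof}

\begin{proposition}\label{frozen}
There are $C_1$ and $\eta\in(0,\frac14]$, depending only on $\cK,A,q$, such that $\|S_h(t)g_0\|_Z\le C_1e^{-2\eta t}\|g_0\|_Z$ whenever $\bar g_0=0$.
\end{proposition}
\begin{proof}
Let $g(t)\in\mathcal H_h$ be a Fourier coefficient of a solution, at a frequency $\ell\ne0$. Then $\frac d{dt}\|g\|_h^2=-2D(g)$, and $\|L_hg\|_h^2\le\|L_h\|D(g)$ by Lemma \ref{lin}. Applying \eqref{obsineq} to each component, with $\zeta=\kappa_k\ell$, gives
\[
t\|g(t)\|_h^2\le\int_0^\infty\|g\|_h^2\,ds\le C\int_0^\infty D(g)\,ds\le C\|g(0)\|_h^2 .
\]
So the norm is halved in a time independent of $\ell$ and $h$. Iteration, Parseval's identity and Lemma \ref{enlarge} finish the proof.
\end{proof}

\section{Local existence}
Along characteristics, a solution satisfies
\begin{equation}\label{duh}
f_k(t,x,v)=e^{-\Theta_k(t)}f_{k0}(x-\kappa_ktv,v)+\int_0^te^{-\Theta_k(\tau)}G_k(t-\tau,x-\kappa_k\tau v,v)\,d\tau,
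\end{equation}
where $\Theta_k(\tau)=\int_0^\tau\nu(t-s,x-\kappa_ksv)\,ds$. As long as $Hf\in\cK$, this formula and \eqref{G} give, with constants independent of time,
\begin{equation}\label{env}
c\min\{t,1\}e^{-C|v|^2}\le f_k(t,x,v)\le\Psi(v):=\|f_0(\cdot,v)\|_{L^\infty_x}+Ce^{-c|v|^2},\qquad\|\Psi\|_Y\le C .
\end{equation}

\begin{lemma}\label{local}
Under \eqref{A1} and \eqref{A2} there is a unique maximal solution, and it satisfies \eqref{cons}. If $Hf$ stays in some $\cK$ on $[0,t_*)$, then $t_*=\infty$. If $f_0\in X^N$, then $\|f(t)\|_{X^N}$ is locally bounded. The function $t\mapsto\|\tilde f(t)\|_X$ is continuous.
\end{lemma}
\begin{proof}
By \eqref{A2} and \eqref{nondeg}, the moments $HV(t)f_0$, $t\le1/A$, lie in a compact subset of $\mathcal O$. By \eqref{G}, $Q$ is bounded and Lipschitz in $X$ on a ball of fixed radius around each $V(t)f_0$. So Picard's iteration converges on an interval whose length depends only on $A$ and $q$. The limit satisfies \eqref{duh}, and is therefore nonnegative. Uniqueness follows from Gr\"onwall's inequality, and \eqref{cons} by integration.

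As long as $Hf\in\cK$, \eqref{env} allows us to restart the iteration after the first step with a fixed step length. This proves the continuation criterion. By Moser's inequalities the iterates satisfy $\|Q(f)\|_{X^N}\le C(1+\|f\|_{X^N})$, so they stay bounded in $X^N$ on each step. Finally, $V(-t)f(t)$ is locally Lipschitz in $t$ with values in $X$, and $V(t)$ is an isometry commuting with $g\mapsto\tilde g$.
\end{proof}

Next we record the $H$-theorem of \cite{KPP}, keeping a dissipation term. Let $\cE(\phi|\psi)=\int(\phi\log\frac\phi\psi-\phi+\psi)\,dv\ge0$.

\begin{lemma}\label{entropy}
Under \eqref{A1}, every solution satisfies
\begin{equation}\label{H}
\sum_kc_k\int_{\T^3}\cE(f_k(t)|\mu)\,dx+\sum_{k,l}c_kc_l\int_0^t\!\!\int_{\T^3}\rho_l\,\cE(M_{kl}|f_k)\,dxds\le C .
\end{equation}
The moments $H\bar f(t)$ stay in a set $\cK_0$ depending only on $A,q$. For each $t$ and $k$, the set $\Omega_k(t)=\{x:\ \rho_k^{\pm1},T_k^{\pm1},|u_k|\le C\}$ has measure at least $c$.
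\end{lemma}
\begin{proof}
The Maxwellian $M_{kk}$ minimizes $\int\phi\log\phi$ among functions with the moments of $f_k$. Hence
\[
\int(M_{kl}-f_k)\log f_k\,dv+\cE(M_{kl}|f_k)=\int(M_{kl}\log M_{kl}-f_k\log f_k)\,dv\le\frac32\rho_k\log\frac{T_k}{T_{kl}} .
\]
Multiply by $c_kc_l\rho_l$ and sum. The resulting right side is nonpositive, because $T_{12}T_{21}\ge T_1T_2$. The chain rule along characteristics is justified on $[t',t]$, $t'>0$, by \eqref{env}, and we let $t'\to0$ by dominated convergence. With \eqref{cons} and $\|f_0\|_X\le A$ we obtain \eqref{H}.

The same minimizing property gives
\begin{equation}\label{gibbs}
\cE(f_k|\mu)\ge\rho_k\log\rho_k-\rho_k+1+\tfrac12\rho_k\big(|u_k|^2+3(T_k-1-\log T_k)\big).
\end{equation}
By Jensen's inequality $\cE(\bar f_k|\mu)\le C$, so \eqref{gibbs} for $\bar f_k$ yields $\cK_0$. Also $\int\rho_k\log^+\!\rho_k\,dx\le C$. Thus $1\le\frac12+R\,|\{\rho_k\ge\frac12\}|+C/\log R$ for every $R>1$, and so $|\{\rho_k\ge\frac12\}|\ge2c$. By Chebyshev's inequality, $\cE(f_k|\mu)\le C$ on half of this set. There \eqref{gibbs} gives the stated bounds.
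\end{proof}

\section{Decay estimates}
From now on, $\eta$ and $C_1$ are the constants of Proposition \ref{frozen} for the set $\cK_0$.

\begin{proposition}\label{nonlin}
Assume \eqref{A1}. Let $f$ be a solution on $[0,t_1)$, $t_1\le\infty$, with
\begin{equation}\label{apriori}
Hf\in\cK,\qquad\int_0^{t_1}\|\tilde f\|_X\,dt\le B .
\end{equation}
Then \eqref{decay} holds on $[0,t_1)$, in $X$ and also in $X^N$ for $N\ge2$. Two such solutions satisfy \eqref{stab}. The constants depend only on $A,q,\cK,B,N$.
\end{proposition}
\begin{proof}
Let $\cR=Q(f)-Q(\bar f)-Q'(\bar f)\tilde f$ and $\bar h=H\bar f$. Since $\nu(\bar h)=1$,
\begin{equation}\label{split}
(\partial_t+1)\bar f=G(\bar h)+\bar\cR,\qquad(\partial_t+\cT)\tilde f=Q'(\bar f)\tilde f+\tilde\cR .
\end{equation}
By \eqref{quad} and \eqref{env}, $R(t):=\|\bar\cR\|_Y\le C\|\tilde f\|_X^2$ satisfies $\int_0^{t_1}R\le C$. In this proof $u_k,T_k,w,\theta$ denote the fields of $\bar f$. They are bounded, since $\bar h\in\cK_0$.

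\smallskip\noindent\textbf{Step 1: the average has bounded variation.} Taking moments in \eqref{split} and using \eqref{mix}, we get
\begin{align*}
\dot u_1&=c_2brw+O(R),&\dot T_1&=-c_2a\theta+c_2(\gamma_1+\tfrac13b^2r^2)|w|^2+O(R),\\
\dot u_2&=-c_1bw+O(R),&\dot T_2&=c_1a\theta+c_1(\gamma_2+\tfrac13b^2)|w|^2+O(R).
\end{align*}
Each $O(R)$ is linear in $H\bar\cR$, with coefficients that are smooth in $\bar h$. Hence, for a constant $\gamma_3$ with $|\gamma_3|\le Cb$,
\begin{equation}\label{ode}
\dot w=-\lambda_Uw+O(R),\qquad\dot\theta=-a\theta+\gamma_3|w|^2+O(R).
\end{equation}
Since $b\le A\lambda_U$, the first equation gives $\int b|w|\,dt\le C$. The second then gives $\int a|\theta|\,dt\le C$. Moreover $|\partial_t\bar h|\le C(\iota(\bar h)+R)$ and $\|G(\bar h)-M^{\bar h}\|_Y\le C\iota(\bar h)$, so that
\[
\|(\partial_t+1)(\bar f-M^{\bar h})\|_Y\le C(\iota(\bar h)+R).
\]
Thus $\int\|\bar f-M^{\bar h}\|_Y\,dt\le C$, and \eqref{err} yields
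\begin{equation}\label{BV}
\int_0^{t_1}\Big(|\partial_t\bar h|+\|Q'(\bar f)-L_{\bar h}\|_{Z\to Z}\Big)dt\le C .
\end{equation}

\noindent\textbf{Step 2: decay of $\tilde f$.} The map $h\mapsto L_h$ is Lipschitz. By \eqref{BV}, we can divide $[0,t_1)$ into at most $C$ intervals $[s_j,s_{j+1})$ on which $\|L_{\bar h(t)}-L_{\bar h(s_j)}\|_{Z\to Z}\le\eta/C_1$. Let $g$ solve $(\partial_t+\cT)g=Q'(\bar f)g$ with $\bar g=0$. For $s\le t$ in one such interval, Proposition \ref{frozen} and Gr\"onwall's inequality give
\[
\|g(t)\|_Z\le C_1e^{-\eta(t-s)}\exp\Big(C_1\int_s^t\|Q'(\bar f)-L_{\bar h}\|_{Z\to Z}\Big)\|g(s)\|_Z .
\]
Multiplying these estimates and using \eqref{BV}, we obtain
\begin{equation}\label{evol}
\|g(t)\|_Z\le Ce^{-\eta(t-s)}\|g(s)\|_Z\qquad(0\le s\le t<t_1).
\end{equation}
By \eqref{split} and \eqref{quad},
\[
e^{\eta t}\|\tilde f(t)\|_Z\le C\|\tilde f_0\|_Z+C\int_0^t\|\tilde f(s)\|_X\,e^{\eta s}\|\tilde f(s)\|_Z\,ds .
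\]
Gr\"onwall's inequality and \eqref{apriori} give $\|\tilde f(t)\|_Z\le Ce^{-\eta t}\|\tilde f_0\|_Z$.

\smallskip\noindent\textbf{Step 3: decay of $\bar f-\mu$.} Put $d_0=\|f_0-\mu\|_X\le C$. Now $R\le Cd_0e^{-2\eta t}$, so \eqref{ode} gives $|w|\le Cd_0e^{-\lambda_0t}$. It also gives
\[
e^{\lambda_0t}|\theta(t)|\le Cd_0+C\int_0^te^{\lambda_0s}b|w|^2ds\le Cd_0\Big(1+\int_0^tb|w|\,ds\Big)\le Cd_0 .
\]
By \eqref{cons}, $c_1u_1+rc_2u_2=0$ and $\sum c_k(3T_k+|u_k|^2)=3$. Since $c_1\ge1/A$, these relations express $\bar h$ as a Lipschitz function of $(w,\theta)$, equal to $H\mu$ at the origin. So $|\bar h-H\mu|\le Cd_0e^{-\lambda_0t}$. As $G(H\mu)=\mu$ and $\lambda_0\le\frac14$, the first equation in \eqref{split} gives $\|\bar f-\mu\|_Y\le Cd_0e^{-\lambda_0t}$. Together with Step 2, this proves the decay estimates.

\smallskip\noindent\textbf{Step 4: stability.} Let $d=f-f^*$, let $Z=X$ or $X^0$, and put
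\[
\Delta(t)=\|d(0)\|_Z+\int_0^te^{-\eta s}\|d(s)\|_Z\,ds .
\]
The Taylor remainder $G(\bar h+\tilde h)-G(\bar h)-G'(\bar h)\tilde h$ has gradient $O(|\tilde h|e^{-c|v|^2})$ in $(\bar h,\tilde h)$. Therefore Step 2 gives
\[
\|\cR-\cR^*\|_Z+\|(Q'(\bar f)-Q'(\bar f^*))\tilde f^*\|_Z\le C(\|\tilde f\|_X+\|\tilde f^*\|_X)\|d\|_Z\le Ce^{-\eta t}\|d\|_Z .
\]
By \eqref{evol}, $\|\tilde d\|_Z\le C\Delta$. Subtracting the equations \eqref{ode} for $f$ and $f^*$ gives $|w-w^*|\le C\Delta$, and then
\[
|\theta-\theta^*|(t)\le C\Delta(t)+C\int_0^tb(|w|+|w^*|)|w-w^*|\,ds\le C\Delta(t).
\]
As in Step 3, $\|\bar d\|_Y\le C\Delta$. So $\|d\|_Z\le C\Delta$, and Gr\"onwall's inequality proves \eqref{stab}.
\end{proof}

\begin{corollary}\label{small}
For each $B\ge A$ there are $\epsilon_0>0$ and $\cK$ with the following property. If $\|f(t_0)\|_X\le B$ and $\|\tilde f(t_0)\|_X\le\epsilon_0$ for some $t_0<t_*$, then $t_*=\infty$, $Hf\in\cK$ on $[t_0,\infty)$, and $\int_{t_0}^\infty\|\tilde f\|_X\,dt\le1$.
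\end{corollary}
\begin{proof}
Take $t_0$ as initial time and $B$ in place of $A$. By Lemma \ref{entropy}, there are $\epsilon_1>0$ and $\cK$ such that $\|\tilde f(t)\|_X\le\epsilon_1$ implies $Hf(t)\in\cK$. As long as $\|\tilde f\|_X\le\epsilon_1$ and $\int_{t_0}^t\|\tilde f\|_X\le1$, Proposition \ref{nonlin} gives $\|\tilde f(t)\|_X\le C\epsilon_0e^{-c(t-t_0)}$. For small $\epsilon_0$ this improves both bounds. By continuity they hold up to $t_*$, and Lemma \ref{local} gives $t_*=\infty$.
\end{proof}

\begin{lemma}\label{vder}
Let $f$ satisfy \eqref{apriori} with $t_1=\infty$, and let $N\ge2$ and $0\le\lambda<1$. Let $W=\jv^q$, or let $W=\mu^{-1/2}$ and assume that $|Hf-H\mu|$ stays below a small absolute constant. If $\|f(t)-\mu\|_{X^N}\le Ce^{-\lambda t}\|f_0-\mu\|_{X^N}$, then \eqref{sob} holds with rate $\lambda$. Its constant is uniform for $\lambda\le\frac14$.
\end{lemma}
\begin{proof}
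With $h=Hf$ regarded as given, $g=W(f-\mu)$ is the unique solution of the linear equation
\[
(\partial_t+\cT+1)g=W\big(G(h)-\nu(h)\mu\big)-(\nu(h)-1)g .
\]
The function $W(G(h)-\nu(h)\mu)$ vanishes at $h=H\mu$, and all its derivatives have Gaussian decay. For $W=\mu^{-1/2}$ this holds because $T_{kl}\le3/2$. By Moser's inequality, its norm $\|\cdot\|_{N,N'}$ is at most $C\|f-\mu\|_{X^N}$. In this norm, $V(t)$ is bounded by $C(1+\kappa_2t)^{N'}$. Since $N>3/2$, multiplication by $\nu-1$ is bounded by $C\|\nu-1\|_{H^N}\le Ce^{-\eta t}\|\tilde f_0\|_{X^N}$. Duhamel's series and Gr\"onwall's inequality give the claim.
\end{proof}

\section{Global existence}
\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{nonlin} and Lemma \ref{vder}, it suffices to prove $t_*=\infty$ and \eqref{apriori}, with $\cK$ and $B$ depending only on $A,q$. Indeed, the closeness required in Lemma \ref{vder} for $W=\mu^{-1/2}$ then follows from \eqref{decay}, after decreasing $\epsilon$.

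Let $f^\circ$ be the solution with datum $\bar f_0$. It is independent of $x$, so $h^\circ=Hf^\circ$ stays in $\cK_0$ and $f^\circ$ is global. For a given field $h(t,x)$, let $\cF[h]$ solve
\[
(\partial_t+\cT+\nu(h))\cF=G(h),\qquad\cF(0)=f_0 .
\]
Then $\cF[h^\circ]=f^\circ+e^{-t}V(t)\tilde f_0$. This function is nonnegative and bounded in $X$. By \eqref{A2}, its densities $1-e^{-t}+e^{-t}\int(V(t)f_0)_k\,dv$ are bounded below. By \eqref{nondeg}, there are $\cK\supset\cK_0$ and $d_1>0$, depending only on $A,q$, such that $\cK$ contains the ball of radius $d_1$ around each value of $H\cF[h^\circ]$. Let $\Pi$ be the nearest-point projection onto $\cK$. It is $1$-Lipschitz.

For $\cK$-valued fields, $0\le\cF_k[h]\le\Psi$ as in \eqref{env}. Subtracting the equations for two such fields gives
\begin{equation}\label{key}
|\cF_k[h]-\cF_k[h^*]|(t,x,v)\le C\Psi(v)\int_0^te^{-c\tau}|h-h^*|(t-\tau,x-\kappa_k\tau v)\,d\tau,
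\end{equation}
where we may take $c<1$. So $h\mapsto\Pi H\cF[h]$ is a contraction for the norm $\sup_te^{-C_2t}\|h(t)\|_\infty$ when $C_2$ is large. Let $h$ be its fixed point, and put $\Delta=|h-h^\circ|\le C$ and $\Delta_1=|H\cF[h]-H\cF[h^\circ]|$. Then
\begin{equation}\label{Delta}
\Delta\le e^{-t}|HV(t)\tilde f_0|+\Delta_1 .
\end{equation}
By \eqref{key}, $\|\Delta_1(t)\|_1\le C\int_0^t\|\Delta\|_1\,ds$. Gr\"onwall's inequality gives $\int_0^{t_0}\|\Delta\|_1\,dt\le e^{Ct_0}\epsilon$ for every $t_0$.

We now apply \eqref{aver} to \eqref{key}, using $\|\Delta\|_2\le C\|\Delta\|_1^{1/2}$ and $\min\{1,y\}\le y^{1/3}$. By H\"older's inequality, for $t\le t_0$,
\[
\|\Delta_1(t)\|_\infty\le C\int_0^te^{-c\tau}(1+\tau^{-1/2})\|\Delta(t-\tau)\|_1^{1/6}d\tau\le C(e^{Ct_0}\epsilon)^{1/6}=:\epsilon' .
\]
If $\epsilon'\le d_1$, then $H\cF[h]\in\cK$ on $[0,t_0]$, so $h=H\cF[h]$ there. Hence $f=\cF[h]$ on this interval, and $t_*>t_0$. Furthermore $\Delta\le Ce^{-t}+\epsilon'$ by \eqref{Delta}, and \eqref{key} yields
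\[
\|\tilde f(t_0)\|_X\le2\|f(t_0)-f^\circ(t_0)\|_X\le C(e^{-ct_0}+\epsilon').
\]
This constant $C$ does not depend on $t_0$, and neither does the bound for $\|f(t_0)\|_X$ given by \eqref{env}. We choose first $t_0$ large and then $\epsilon$ small, so that Corollary \ref{small} applies. This proves $t_*=\infty$ and \eqref{apriori}.\qed

\subsection{Estimate of the macroscopic fields}
\begin{proposition}\label{macro}
Under the assumptions of Theorem \ref{serrin}, $Hf$ stays in a set $\cK$ depending only on $A,q,B,p_0,p$.
\end{proposition}
\begin{proof}
Decreasing $p$ if necessary, we assume $p<\infty$. The hypothesis on the exponents lets us fix $\beta\in(1,\frac32)$ with
\begin{equation}\label{beta}
\frac1{p_0}+\frac3p<\frac1\beta<1-\frac3{2p}.
\end{equation}
Put $\mathsf k(t,\tau)=(1+\tau^{-3\beta/p})\|\nu(t-\tau)\|_p^\beta$, and note that $\|\nu\|_p\ge\|\nu\|_1=1$. By \eqref{LpLq} and H\"older's inequality, for $\tau_0\le1$ and any fixed $c>0$,
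\begin{equation}\label{kernel}
\int_0^{\min\{t,\tau_0\}}\mathsf k\,d\tau\le C\tau_0^{\alpha},\qquad\int_0^te^{-c\tau}\mathsf k\,d\tau\le C,\qquad\alpha=1-\beta\Big(\frac1{p_0}+\frac3p\Big)>0 .
\end{equation}
Fix $t_1<t_*$. All suprema below are taken over $t\le t_1$, so they are finite. The constants do not depend on $t_1$.

\smallskip\noindent\textbf{Step 1: lower bounds for density and pressure.} Fix $(t,x)$ and $k$, and regard $\Theta=\Theta_k(\min\{t,1\})$ as a function of $v$. By \eqref{ball}, H\"older's inequality and \eqref{kernel}, its average over any ball of radius at least $1$ is at most $C$. By \eqref{duh} and Lemma \ref{entropy}, $f_k\ge e^{-\Theta}\phi$, where
\[
\phi(v)=\begin{cases}f_{k0}(x-\kappa_ktv,v),&t\le1/A,\\[2pt]
c\,\mathbf 1_{\{|v|\le2A^2\}}\displaystyle\int_{1/(2A)}^{1/A}\mathbf 1_{\Omega_k(t-\tau)}(x-\kappa_k\tau v)\,d\tau,&t>1/A .\end{cases}
\]
In both cases $\|\phi\|_Y\le C$. Also $\int\phi\,dv\ge c$, by \eqref{A2} in the first case and by the lower bound in \eqref{ball} in the second. By the Cauchy--Schwarz and Chebyshev inequalities, the mass of $\phi$ outside $\{|v|\le R,\ \Theta\le R^4\}$ is at most $CR^{3/2-q}+CR^{-1/2}$. Taking $R$ large, we find that $f_k$ dominates a nonnegative function of mass at least $c$ and $Y$-norm at most $C$. By \eqref{nondeg},
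\begin{equation}\label{press}
\rho_k\ge c,\qquad\rho_kT_k\ge c .
\end{equation}
In particular $e^{-\Theta_k(\tau)}\le e^{-c\tau}$ in \eqref{duh}.

\smallskip\noindent\textbf{Step 2: upper bound for $\rho_kT_k^{-3/2}$.} Let $\Phi=\max_k\rho_kT_k^{-3/2}$ and $\Phi_*=1+\sup\Phi$. By \eqref{press}, $\Phi\le C\nu^{5/2}$ and $T_k^{-1/2}\le C\Phi_*^{1/5}$. Since $T_{kl}\ge\min\{T_k,T_l\}$,
\[
G_k\le C\sum_l\rho_k\rho_l\big(T_k^{-3/2}+T_l^{-3/2}\big)\le C\nu\Phi\le C\nu^\beta\Phi_*^{1-\frac25(\beta-1)} .
\]
Fix $(t,x)$, and let $\mathsf B$ be the ball with center $u_k$ and radius $3\sqrt{T_k}$. It carries at least two thirds of the mass of $f_k$, so $\rho_kT_k^{-3/2}\le C\avg_{\mathsf B}f_k$. The first term of \eqref{duh} contributes at most $CT_k^{-3/4}\le C\Phi_*^{3/10}$ to this average. For the second term, H\"older's inequality and \eqref{ball} give
\[
\avg_{v\in\mathsf B}\nu^\beta(t-\tau,x-\kappa_k\tau v)\le C\big(1+(\tau\sqrt{T_k})^{-3}\big)^{\beta/p}\|\nu(t-\tau)\|_p^\beta\le C\Phi_*^{\frac{3\beta}{5p}}\,\mathsf k(t,\tau).
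\]
By \eqref{kernel},
\[
\Phi_*\le C\Phi_*^{3/10}+C\Phi_*^{1-\frac25(\beta-1)+\frac{3\beta}{5p}} .
\]
The last exponent is less than $1$, by the second inequality in \eqref{beta}. So $\Phi_*\le C$, and
\begin{equation}\label{temp}
\rho_k\le CT_k^{3/2},\qquad T_{kl}\ge c .
\end{equation}

\noindent\textbf{Step 3: integral bounds for high moments.} Let $e_k=1+|u_k|^2+3T_k$, so that $\rho_ke_k=\int\jv^2f_k\,dv$. For $m\ge1$ put
\[
\Xi_m=\sum_k\rho_ke_k^m,\qquad\cG_m(t,\tau,x)=\sum_k\int\jv^{2m}G_k(t-\tau,x-\kappa_k\tau v,v)\,dv .
\]
By \eqref{mix}, $1+|u_{kl}|^2+T_{kl}\le C(e_k+e_l)$. Also $\rho_k\rho_l(e_k+e_l)^m\le C_m\nu\Xi_m$. Hence
\[
\jv^{2m}G_k\le C_m\nu\Xi_m\sum_l\Gamma_{kl},
\]
where $\Gamma_{kl}$ is the Gaussian probability density in $v$ with mean $u_{kl}$ and covariance $2T_{kl}I$. The substitution $y=x-\kappa_k\tau v$ bounds $\cG_m$ by a sum of terms $C_m\int_{\T^3}(\nu\Xi_m)(t-\tau,y)\,\Gamma(x,y)\,dy$. Here $\Gamma(\cdot,y)$ is a periodized Gaussian probability density, whose variance is at least $c\tau^2$ by \eqref{temp}. Its $L^1$ norm is $1$, and its $L^\infty$ norm is at most $C(1+\tau^{-3})$. By Minkowski's inequality,
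\begin{equation}\label{disp}
\|\cG_m(t,\tau)\|_z\le C_m\big(1+\tau^{-3(1-1/z)}\big)\|(\nu\Xi_m)(t-\tau)\|_1\qquad(1\le z\le\infty).
\end{equation}
Define $z_0$ by $1-1/z_0=\beta/p$, and let $N_m=\sup_t\|\Xi_m\|_{z_0}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|\nu\Xi_m\|_1\le\|\nu\|_p\|\Xi_m\|_1^{1-1/\beta}N_m^{1/\beta}\le\|\nu\|_pN_m .
\end{equation}
By \eqref{cons}, $\|\Xi_1\|_1\le C$. So \eqref{duh}, \eqref{disp}, \eqref{holder} and \eqref{kernel} give $N_1\le C+CN_1^{1/\beta}$, whence $N_1\le C$.

For $\tau_0\le1$, let $f_k^\sharp$ be the part of the integral in \eqref{duh} with $\tau\le\tau_0$. By \eqref{disp} with $m=1$ and $z=\infty$, we have $\int\jv^2(f_k-f_k^\sharp)\,dv\le C_{\tau_0}$. H\"older's inequality gives $(\int\jv^2f_k^\sharp\,dv)^m\le\rho_k^{m-1}\int\jv^{2m}f_k^\sharp\,dv$. Since $\rho_k\ge c$, it follows that
\begin{equation}\label{Xi}
\Xi_m(t,x)\le C_{m,\tau_0}+2^m\int_0^{\min\{t,\tau_0\}}\cG_m(t,\tau,x)\,d\tau .
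\end{equation}
Taking the $L^{z_0}$ norm gives $N_m\le C_{m,\tau_0}+C_m\tau_0^\alpha N_m$. Choosing $\tau_0$ small, we conclude that $N_m\le C_m$ for every $m$.

\smallskip\noindent\textbf{Step 4: pointwise bounds.} Let $e_*=\sup\max_ke_k$. By \eqref{temp}, $G_k\le Ce_*^3\exp(-c|v|^2/e_*)$, so $\cG_m\le C_me_*^{m+9/2}$. By Step 3, also $\cG_m\le C_m\tau^{-3}\|\nu(t-\tau)\|_p$ for $\tau\le1$. A geometric mean of these two bounds gives
\[
\cG_m\le C_me_*^{(m+9/2)(1-\beta/p)}\,\mathsf k(t,\tau)\qquad(\tau\le1).
\]
By \eqref{Xi} with $\tau_0=1$, \eqref{press} and \eqref{kernel}, we get $e_*^m\le C_m+C_me_*^{(m+9/2)(1-\beta/p)}$. For $m=5p$ the exponent on the right is less than $m$. So $e_*\le C$. Together with \eqref{press} and \eqref{temp}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{serrin}}
By Proposition \ref{macro} and Lemma \ref{local}, $t_*=\infty$. By \eqref{env}, all the functions $f(t)$, $t\ge1$, satisfy \eqref{A1} and \eqref{A2} with one constant $A'$. Pinsker's inequality $\|M_{kl}-f_k\|_{L^1_v}^2\le2\rho_k\cE(M_{kl}|f_k)$ and \eqref{H} give $\int_0^\infty\|Q(f)\|_{L^1_{x,v}}^2dt\le C$.

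Given $R\ge1$ and an integer $J\ge1$, there is therefore $t_0\in[1,1+JR]$ with $\int_{t_0}^{t_0+R}\|Q(f)\|_{L^1}^2dt\le C/J$. It follows that
\[
\|f(t_0+t)-V(t)f(t_0)\|_{L^1_{x,v}}\le C\sqrt{R/J}\qquad(0\le t\le R).
\]
By \eqref{mixR}, $\cI(V(t)f(t_0))\le CR^{-1/2}$ for some $t\in[0,R]$. For this $t$, \eqref{Ibound} and \eqref{mixR} give
\[
\cI(f(t_0+t))\le C\big(R^{-1/2}+R^{7/2-q}+R^{5/2}J^{-1/2}\big).
\]
Choose $R$, and then $J$, so that the right side is below the threshold of Theorem \ref{main} for $A'$. That theorem applies from the time $t_0+t\le C$, and gives $\int_0^\infty\|\tilde f\|_X\,dt\le C$. Thus \eqref{apriori} holds on $[0,\infty)$, and Proposition \ref{nonlin} and Lemma \ref{vder} give the conclusions. The case $W=\mu^{-1/2}$ is covered by the proof of Theorem \ref{main}, since $\cI(f_0)\le C\|f_0-\mu\|_X$.\qed

\section{The optimal convergence rate}
In this section we prove Theorem \ref{rate}. The parameters are fixed, with $a,b>0$. We write $S(t)$ and $\mathcal H$ for $S_h(t)$ and $\mathcal H_h$ at $h=H\mu$. For $\ell\in2\pi\mathbb Z^3\setminus\{0\}$, let $\mathcal L_\ell=L-(i\kappa_k\ell\cdot v)_k$, acting on $\mathcal H$. Define
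\[
\lambda_*=\inf\big(\{1\}\cup\{-\operatorname{Re}z:\ z\text{ is an eigenvalue of some }\mathcal L_\ell\}\big),\qquad\Lambda=\min\{\lambda_U,\lambda_T,\lambda_*\}.
\]
By Proposition \ref{frozen}, $\Lambda>0$.

\subsection{Decay at every rate below $\Lambda$}
Suppose first that $\kappa_1|\ell|\ge\pi$. Let $V_\ell(t)$ denote multiplication by $(e^{-i\kappa_kt\ell\cdot v})_k$. The function $g(t)=e^te^{t\mathcal L_\ell}g_0$ solves
\[
g(t)=V_\ell(t)g_0+\int_0^tV_\ell(t-s)PKPg(s)\,ds .
\]
We have $\|K\|\le1$, and $\int_0^\infty\|PV_\ell(t)P\|\,dt\le3/\pi<1$ by Lemma \ref{obs}. Hence $\|Pg(t)\|\le C\|g_0\|$, and
\begin{equation}\label{high}
\|e^{t\mathcal L_\ell}\|\le C(1+t)e^{-t}\qquad(\kappa_1|\ell|\ge\pi).
\end{equation}

For the finitely many remaining $\ell$ we use the following fact \cite[Cor.~IV.2.11, Prop.~IV.2.12]{EN}. Suppose that a generator is a compact perturbation of one whose semigroup has norm at most $e^{-t}$, and let $\lambda<1$. Then its spectrum in $\operatorname{Re}z\ge-\lambda$ consists of finitely many eigenvalues, and if there are none, its semigroup is $O(e^{-\lambda t})$. This applies to $\mathcal L_\ell$, since $K$ has finite rank. It follows that the infimum $\lambda_*$ is attained by an eigenvalue if $\lambda_*<1$. With \eqref{high} and Lemma \ref{enlarge}, it also follows that
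\begin{equation}\label{Sdecay}
\|S(t)g\|_Z\le Ce^{-\lambda t}\|g\|_Z\qquad(0<\lambda<\Lambda)
\end{equation}
when $\bar g=0$. By the description of $L$ at the end of Section 2, \eqref{Sdecay} holds for every $g$ whose six conserved integrals vanish.

Let $f$ be a solution from Theorem \ref{main} or \ref{serrin}, and put $d=f-\mu$. The conserved integrals of $d$ and of $Q(f)-Ld$ vanish. By \eqref{quad} and \eqref{Sdecay},
\begin{equation}\label{dS}
\|d(t)-S(t)d(0)\|_Z\le C\int_0^te^{-\lambda(t-s)}\|d(s)\|_X\|d(s)\|_Z\,ds .
\end{equation}
By \eqref{decay}, $\|d\|_X$ is integrable in time. Gr\"onwall's inequality gives $\|d(t)\|_Z\le Ce^{-\lambda t}\|d(0)\|_Z$. With Lemma \ref{vder}, this proves the first assertion of Theorem \ref{rate}.

\subsection{Solutions which decay no faster}
Let $f_0=\mu+\varepsilon g_0$, where $g_0\in C_c^\infty$ is real and $\bar g_0=0$. For small $\varepsilon$, Theorem \ref{main} applies. With $\lambda=\frac34\Lambda$, \eqref{dS} gives
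\begin{equation}\label{expand}
\|d(t)\|_X\le C\varepsilon e^{-\lambda t},\qquad\|d(t)-\varepsilon S(t)g_0\|_X\le C\varepsilon^2e^{-\lambda t}.
\end{equation}
It suffices to choose $g_0$ and a linear functional $\xi$ of $d$, bounded on $X^0$, such that $e^{\Lambda t}|\xi(t)|$ has a nonzero limit.

\smallskip\noindent\textbf{Case 1: $\Lambda<\min\{\lambda_U,\lambda_T\}$.} Then $\Lambda=\lambda_*<1$, so $\mathcal L_\ell\phi=z\phi$ for some $\ell$, some $\phi\ne0$, and $\operatorname{Re}z=-\Lambda$. Since $\phi_k=(K\phi)_k/(z+1+i\kappa_k\ell\cdot v)$, we have $(1+|\ell\cdot v|)|\phi|\le C\jv^2\mu$. The operator $\mathcal L_\ell$ is symmetric for the bilinear form $(g,\phi)=\sum c_k\int g_k\phi_k\mu^{-1}dv$. Hence $\xi(t)=(\hat d(t,\ell),\phi)$ satisfies $\dot\xi=z\xi+O(\|d\|_X^2)$. By \eqref{expand},
\[
\lim_{t\to\infty}e^{-zt}\xi(t)=\varepsilon(\hat g_0(\ell),\phi)+O(\varepsilon^2).
\]
We choose $g_0$ with $(\hat g_0(\ell),\phi)\ne0$.

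\smallskip\noindent\textbf{Case 2: $\Lambda=\lambda_U$ or $\Lambda=\lambda_T$.} Let $\xi$ be the first component of $\int(j_2-rj_1)\,dx$ if $\Lambda=\lambda_U$, and let $\xi=\int(E_1-E_2)\,dx$ otherwise. Then $\xi(0)=0$. Expanding \eqref{exch} around $H\mu$ and using $\int\rho_k\,dx=1$, we get
\[
\dot\xi=-\Lambda\xi+\int_{\T^3}\mathcal P(Hd)\,dx+O(\|d\|_X^3),
\]
where $\mathcal P$ is a quadratic form on $\R^{10}$. It is nonzero, since it contains the product $(\rho_1-1)j_2$ or $(\rho_2-1)(E_1-3)$ with coefficient $-\Lambda$. By \eqref{expand},
\[
\lim_{t\to\infty}e^{\Lambda t}\xi(t)=\varepsilon^2\mathcal B(g_0)+O(\varepsilon^3),\qquad
\mathcal B(g)=\int_0^\infty e^{\Lambda s}\int_{\T^3}\mathcal P(HS(s)g)\,dxds .
\]
By \eqref{Sdecay}, $\mathcal B$ is continuous on the real functions $g\in X^0$ with $\bar g=0$. Suppose that it vanishes identically. Differentiating $e^{\Lambda t}\mathcal B(S(t)g)=0$ at $t=0$ gives $\int\mathcal P(Hg)\,dx=0$ for all such $g$. This is false for $g=\cos(2\pi x_1)\phi(v)$ with $\mathcal P(H\phi)\ne0$. By density, we can therefore choose $g_0$ with $\mathcal B(g_0)\ne0$. This proves the second assertion.

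\subsection{Computation of the rate}
In this subsection all constants are absolute. Put $\varrho_0=c_1+c_2r^2=\varrho/(m_1n_0)$. Then \eqref{formula} reads
\[
\Lambda_0=\min\{\lambda_U,\ a,\ \kappa_1^2/\varrho_0,\ \kappa_1^2+br^2\}\le1 .
\]

\noindent\textbf{The lower bound.} Let $\mathcal L_\ell g=zg$ with $\sum c_k\|g_k\|^2=1$, where $\|\cdot\|$ is the norm of $L^2(\mu^{-1}dv)$. Then $D:=D(g)=-\operatorname{Re}z>0$. Apply \eqref{obsineq} to $e^{zt}g_k$, and use $\|Lg\|_{\mathcal H}^2\le2D$. This gives
\begin{equation}\label{each}
c_k\|g_k\|^2\le C(1+\kappa_k^{-2})D\qquad(k=1,2).
\end{equation}
Hence $\lambda_*\ge c\min\{1,\kappa_1^2\}$. If $\kappa_1\ge\frac12$, then \eqref{high} covers all $\ell\ne0$, so $\lambda_*=1\ge\lambda_T$. These two facts prove the last assertion of Theorem \ref{rate}.

It remains to show $D\ge c\Lambda_0$. By the above, we may assume $\Lambda_0>2\kappa_1^2$. Then $\varrho_0<\frac12$, so $c_2>\frac12$, and $br^2\ge\Lambda_0/2$. Using $b\le2$ and $\kappa_2=\kappa_1/r$, we find that
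\begin{equation}\label{list}
\frac1a,\quad\frac1{br^2},\quad\frac1{r^2},\quad\frac1{\kappa_2^2},\quad\frac{c_1}{\kappa_1^2}\quad\text{are all at most }\frac4{\Lambda_0}.
\end{equation}
By \eqref{each}, $\|g_2\|^2\le C(1+\kappa_2^{-2})D\le CD/\Lambda_0$. By \eqref{diss},
\[
c_1\big(\|(I-P)g_1\|^2+b|w'|^2+a|\vartheta'|^2\big)\le2D .
\]
Since $\vartheta_1'=\vartheta'+\vartheta_2'$ and $ru_1'=u_2'-w'$, it follows that
\[
c_1|\vartheta_1'|^2\le\frac{CD}{\Lambda_0},\qquad c_1|u_1'|^2\le C\Big(\frac1{br^2}+\frac1{r^2}+\frac{c_1}{\kappa_1^2}\Big)D\le\frac{CD}{\Lambda_0}.
\]
To bound $\rho_1'$, put $\sigma=\kappa_1|\ell|$ and integrate the equation for $g_1$ against $1$ and $v$. We obtain
\[
|z||\rho_1'|\le\sigma|u_1'|,\qquad\sigma|\rho_1'|\le|z||u_1'|+C\sigma\big(|\vartheta_1'|+\|(I-P)g_1\|\big)+br|w'| .
\]
Multiply the second inequality by $|\rho_1'|/\sigma$ and insert the first. Young's inequality and \eqref{list} give
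\[
c_1|\rho_1'|^2\le Cc_1\Big(|u_1'|^2+|\vartheta_1'|^2+\|(I-P)g_1\|^2+\frac{b^2|w'|^2}{\kappa_2^2}\Big)\le\frac{CD}{\Lambda_0}.
\]
Adding these estimates gives $1\le CD/\Lambda_0$. Thus $\Lambda\ge c_*\Lambda_0$.

\smallskip\noindent\textbf{The upper bound.} We construct a shear wave with $\ell=(2\pi,0,0)$. Let $\sigma_k=2\pi\kappa_k$. For $0<y\le1$ and $\zeta\in\R^2$, put
\[
\varphi_k(y)=\int\frac{y\,\mu\,dv}{y^2+\sigma_k^2v_1^2},\qquad g_k=\frac{\zeta_k}{\varphi_k(y)}\,\frac{v_2\,\mu}{y+i\sigma_kv_1}.
\]
By parity, $\rho_k'=\vartheta_k'=0$ and $u_k'=(0,\zeta_k,0)$. So $\mathcal L_\ell g=(y-1)g$ if and only if $\zeta$ lies in the kernel of the matrix of the quadratic form
\[
J_y(\zeta)=\sum_kc_k\Big(\frac1{\varphi_k(y)}-1\Big)\zeta_k^2+c_1c_2b(\zeta_2-r\zeta_1)^2 .
\]
The form $J_1$ is positive definite. By Jensen's inequality, $1/\varphi_k(y)\le y+\sigma_k^2/y$. For $0<\lambda\le\frac12$, using $r\sigma_2=\sigma_1$, we get
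\[
J_{1-\lambda}(1,r)\le-\lambda\varrho_0+8\pi^2\kappa_1^2,\qquad J_{1-\lambda}(1,0)\le c_1\big(-\lambda+8\pi^2\kappa_1^2+br^2\big).
\]
Take $\lambda=8\pi^2\min\{\kappa_1^2/\varrho_0,\ \kappa_1^2+br^2\}$. If $\lambda\le\frac12$, one of these two values is nonpositive. By continuity, $J_y$ is then degenerate for some $y\in[1-\lambda,1)$, and $\lambda_*\le\lambda$. If $\lambda>\frac12$, then $\lambda_*\le1<2\lambda$. In both cases $\Lambda\le16\pi^2\Lambda_0$. This finishes the proof of Theorem \ref{rate}.\qed

\end{document}
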